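\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\ch}[1]{\mathtt{#1}}
\newcommand{\dc}{{\downarrow}}
\newcommand{\op}{{\langle}}
\newcommand{\md}{{\mid}}
\newcommand{\cl}{{\rangle}}

\begin{document}

\title{On Termination for Well-Structured Systems\\ with Insertion Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A transition system is \emph{gainy} if its configurations can grow spontaneously along a well-quasi order, as they do in channel machines with insertion errors. For several such models, \emph{termination} is known to be far easier than the order suggests. We show that this is a general law. Take any order built from finite sets by products and lists, and let $\omega^\delta\cdot k$ be its maximal order type. Then the runs of a terminating, controlled gainy system are bounded by a Hardy function of index $\delta$, whereas bad sequences require index $\omega^\delta\cdot k$. We also prove matching lower bounds. For insertion channel machines that carry and compare structured data, termination is complete for $\F_{\omega^\omega}$, $\F_{\omega^{\omega^\omega}}$, and so on, according to the type of the data, and it is $\F_{\varepsilon_0}$-complete in general.
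\end{abstract}

\section{Introduction}

Algorithms for \emph{well-structured transition systems}~\cite{FS01} compute fixed points, and they halt because the configurations are well-quasi ordered. How soon they halt was unclear for a long time. The standard answer now comes from \emph{length function theorems}~\cite{FFSS11,SS11}: if the order has maximal order type $o$, the number of iterations is bounded by a Hardy function $h^{o}$. This answer is optimal for reachability or coverability in lossy counter machines, lossy channel machines, data nets and priority channel systems~\cite{Sch10,CS08,HSS12,HSS14}.

Termination in the presence of \emph{insertion errors} does not fit this picture. Bouyer, Markey, Ouaknine, Schnoebelen and Worrell~\cite{BMOSW08} studied the problem for fifo channels with occurrence tests, with a view to the complexity of Safety Metric Temporal Logic (Safety MTL). Although decidability comes from Higman's lemma, they found the complexity to be a mere tower of exponentials. Their argument is specific to fifo channels and sets the well-structure aside. Lazi\'c, Ouaknine and Worrell~\cite{LOW16} later settled the case of Safety MTL by showing that termination of downward rational relations on words is Ackermann-complete. This too lies far below the hyper-Ackermannian bound that Higman's lemma provides.

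These results leave a basic question unanswered. If the maximal order type does not determine the cost of termination, what does? We give an answer for all orders built from finite sets by products and lists, which covers counters, channels, lists of vectors and ordered trees of bounded height. The maximal order type of such an order has the form $\omega^\delta\cdot k$ with $k$ finite. We call $\delta$ its \emph{dimension}, as it equals $d$ for $\N^d$. Our main result, Theorem~\ref{thm:upper}, is that
\begin{center}
\emph{under insertion errors, termination is governed by $h^{\delta}$ instead of $h^{\omega^\delta\cdot k}$.}
\end{center}
The theorem does not depend on an instruction set. Like other length function theorems, it only needs a bound on how quickly descriptions grow from one step to the next.

The idea is to place each configuration in a simple set, called a cell, of which it is a generic member. If the configuration turns out not to be generic, it lies in a cell of smaller dimension, so this search is a descent below $\delta$. A long enough run returns quickly to some cell from a generic member of that cell. Every member can then do the same, and an infinite run results. This one argument gives a tower bound for the machines of~\cite{BMOSW08}, the Ackermann bound of~\cite{LOW16}, a tower bound for all Presburger-definable counter systems with incrementation errors, and new bounds for nested lists.

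We also show that no more than one exponential can be saved in general. To this end we let messages carry structured payloads, which the machine can compare. Termination is then complete for the class $\F_{\Omega_j}$ when the payloads have maximal order type below $\Omega_j$, the tower of $j$ $\omega$'s. Bad sequences would give $\F_{\Omega_{j+1}}$.

The closest earlier work is~\cite{BMOSW08} and~\cite{LOW16}, and our pumping lemma develops the frequency argument of the former. Induction on dimension is also used by Ovchinnikov, Pogudin and Scanlon~\cite{OPS20} for algebraic difference equations, and by Lazi\'c and Schmitz~\cite{LS21} for coverability in vector addition systems. Our cells resemble the usual expressions for ideals~\cite{ACBJ04,FG09}, and we refine them by a variant of the residual calculus of~\cite{dJP77,SS11}. The lower bound uses a yardstick in the tradition of~\cite{SM73,BMOSW08}, together with Mayr's device of restarting a simulation until no more errors occur~\cite{Mayr03}.

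\section{Termination for Faulty Machines: A Brief Survey}

We first place our results among the known ones. The classes $\F_\alpha$ are recalled in Section~\ref{sec:def}. The classes $\F_3$, $\F_\omega$ and $\F_{\omega^\omega}$ correspond to tower, Ackermann and hyper-Ackermann time.

For \emph{lossy} machines, the order is a reliable guide. Reachability and termination are $\F_\omega$-complete for counters~\cite{Sch10,FFSS11} and $\F_{\omega^\omega}$-complete for channels~\cite{CS08,SS11}. Reversing time turns losses into insertions, so \emph{reachability} is equally hard under either kind of error.

\emph{Termination} does not survive this reversal. With incrementation errors, it is elementary for the counter machines that arise from safety automata on data words~\cite{Laz11}. For fifo channels with emptiness or occurrence tests, it is non-elementary and bounded by a tower~\cite{BMOSW08}. When a step may apply any finite transducer to a word, it is $\F_\omega$-complete~\cite{LOW16}. We know of no earlier bound that improves on bad sequences for general operations on lists of unbounded data.

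Figure~\ref{fig:summary} sets these results beside ours. Section~\ref{sec:lower} proves the new lower bounds, and Section~\ref{sec:upper} the upper bounds.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|}
\hline
\textbf{Model with insertion errors} & \textbf{Bad sequences} & \textbf{Termination}\\ \hline
Fifo channels, occurrence tests & $\F_{\omega^\omega}$ & non-elementary, in $\F_3$ \cite{BMOSW08}\\
Words, rational steps & $\F_{\omega^\omega}$ & $\F_\omega$-complete \cite{LOW16}\\ \hline
Counters, Presburger steps & $\F_\omega$ & in $\F_3$\\
Channels, payloads in $\N^d$ & $\F_{\omega^{\omega^\omega}}$ & $\F_{\omega^\omega}$-complete\\
Channels, payloads below $\Omega_j$ ($j\ge2$) & $\F_{\Omega_{j+1}}$ & $\F_{\Omega_j}$-complete\\
Channels, arbitrary payloads & $\F_{\varepsilon_0}$ & $\F_{\varepsilon_0}$-complete\\ \hline
\end{tabular}
\caption{The level indicated by the maximal order type, and the complexity of termination. The last four rows are proved in this paper.}
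\label{fig:summary}
\end{figure}

\section{Definitions}
\label{sec:def}

\paragraph{Ordinals.}
We write ordinals below $\varepsilon_0$ in Cantor normal form, and use $\oplus$ and $\otimes$ for natural sum and product. Let $N\alpha$ be the largest coefficient occurring at any depth in $\alpha$. Let $\|\alpha\|$ be its size when written without coefficients: $\|\omega^{\alpha_1}+\dots+\omega^{\alpha_m}\|=m+\sum_i\|\alpha_i\|$. Fundamental sequences are given by
\[
(\gamma+\omega^{\beta+1})(n)=\gamma+\omega^\beta\cdot(n+1),\qquad
(\gamma+\omega^{\lambda})(n)=\gamma+\omega^{\lambda(n)}\quad(\lambda\text{ a limit}).
\]
Note that $\|\lambda(n)\|\le(n+1)\|\lambda\|$. Put $\Omega_1=\omega$, $\Omega_{j+1}=\omega^{\Omega_j}$ and $\varepsilon_0(n)=\Omega_{n+1}$.

For a strictly increasing $h:\N\to\N$, the \emph{Hardy functions} are $h^0(n)=n$, $h^{\alpha+1}(n)=h^\alpha(h(n))$ and $h^\lambda(n)=h^{\lambda(n)}(n)$. The \emph{fast-growing functions} $F_{h,\alpha}=h^{\omega^\alpha}$ satisfy
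\[
F_{h,0}=h,\qquad F_{h,\alpha+1}(n)=F_{h,\alpha}^{\,n+1}(n),\qquad F_{h,\lambda}(n)=F_{h,\lambda(n)}(n),
\]
and the last equation also defines $F_{h,\varepsilon_0}$. We omit $h$ when it is the successor function. For $\alpha\geq 3$, the class $\F_\alpha$ consists of the problems decidable in time $F_\alpha(p(n))$, where $p$ is computable in time bounded by a finite iterate of some $F_\beta$ with $\beta<\alpha$. Hardness refers to reductions computable in such time. We use three published facts.
\begin{itemize}
\item[(F1)] If $\alpha>\alpha_0>\dots>\alpha_{m-1}$, with $N\alpha\le n$ and $N\alpha_i\le h^i(n)$ for all $i$, then $h^m(n)\le h^\alpha(n)$ \cite[Theorem~3.3]{Sch14}.
\item[(F2)] A problem decidable in time $f(F_{h,\alpha}(f(n)))$, with $f,h$ primitive recursive and $\omega\le\alpha\le\varepsilon_0$, is in $\F_\alpha$. One decidable in time $f(F_k(f(n)))$, with $f$ elementary and $3\le k<\omega$, is in $\F_k$ \cite[Section~4]{Sch16}.
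\item[(F3)] It is $\F_\alpha$-hard to tell whether a deterministic two-counter machine of size $n$ halts within $F_\alpha(n)$ steps or never halts, given that one of the two holds. This follows from \cite[Sections~2.3 and~4]{Sch16} by the usual simulation of Turing machines and padding.
\end{itemize}

\paragraph{Types.}
A \emph{type} is a nonempty finite set $\Gamma$, a product $\sigma\times\tau$ of types, or the set $\sigma^*$ of lists over a type. Finite sets are ordered by equality and products componentwise. For lists, $x_1\cdots x_m\le y_1\cdots y_n$ if there are $i_1<\dots<i_m$ with $x_k\le y_{i_k}$ for all $k$. We identify $\N$ with the lists over a singleton. Every type is well-quasi ordered, by the lemmas of Dickson and Higman. We write $\dc D$ for the downward closure of $D$, and $|\tau|$ for the length of the expression $\tau$, with finite sets listed in full.

Let $\ex(0)=0$, let $\ex(k)=\omega^{k-1}$ for finite $k\ge1$, and let $\ex(\gamma)=\omega^\gamma$ for infinite $\gamma$. The \emph{maximal order type} is given by~\cite{dJP77,Sch79}
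\[
o(\Gamma)=|\Gamma|,\qquad o(\sigma\times\tau)=o(\sigma)\otimes o(\tau),\qquad o(\sigma^*)=\omega^{\ex(o(\sigma))}.
\]
Hence $o(\tau)=\omega^{\dim\tau}\cdot k$ for a finite $k$, where the \emph{dimension} is
\[
\dim\Gamma=0,\qquad \dim(\sigma\times\tau)=\dim\sigma\oplus\dim\tau,\qquad \dim\sigma^*=\ex(o(\sigma)).
\]

Elements are encoded as strings: pairs by concatenation, and lists by concatenation within square brackets. The \emph{size} $|x|$ is the length of the encoding, so $x\le y$ implies $|x|\le|y|$. A set is \emph{regular}, and a relation \emph{rational}, if its encodings are recognised by a nondeterministic finite automaton or transducer. The order $\le$ is rational, by a transducer of size polynomial in $|\tau|$, since smaller elements are obtained by deleting list entries at bounded depth.

\paragraph{Gainy systems.}
A \emph{gainy system} over $\tau$ is a relation $\to$ on $\tau$ such that $x'\le x\to y\le y'$ implies $x'\to y'$. The \emph{gainy closure} of a relation is the least gainy system containing it. If a relation is downward compatible, meaning that $x'\le x\to y$ implies $x'\to y'$ for some $y'\le y$, then taking its gainy closure does not change the possible lengths of runs from any configuration.

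Let $\Pre^\ell(D)$ be the set of configurations that reach $D$ in exactly $\ell$ steps. Let $g$ be strictly increasing and $n\ge|\tau|$. The system is \emph{$(g,n)$-controlled} if, whenever $D$ has an automaton with $s$ states and $\ell\ge1$, the set $\Pre^\ell(D)$ has an automaton with at most $g(n+s+\ell)$ states.

\paragraph{Machines.}
An \emph{insertion channel machine with payloads}, or \emph{ICMP}, is a tuple $\mathcal S=(Q,\mathit{init},\Sigma,A,C,\Delta)$. Here $Q$, $\Sigma$ and $C$ are finite sets of control states, tags and channels, $\mathit{init}\in Q$, and $A$ is a type. A \emph{message} in $\Sigma\times A$ consists of a tag and a \emph{payload}. Configurations form the type $Q\times((\Sigma\times A)^*)^C$. Each of the finitely many rules in $\Delta$ leads from one control state to another and executes one of the following instructions, where $c\ne d$ are channels.
\begin{itemize}
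\item[(1)] Apply a given rational relation to the contents of $c$. \emph{This includes reading, writing, renaming tags, and all regular tests.}
\item[(2)] Move some prefix of $c$ to the tail of $d$.
\item[(3)] Test $|c|\le|d|$: the size of the contents of $c$ is at most that of $d$.
\item[(4)] Test $c\sqsubseteq d$: the list of payloads of $c$ is $\le$ that of $d$.
\item[(5)] Test $d\notin c$: there is a payload $a$ in $d$ such that no payload in $c$ is $\ge a$. \emph{This is an occurrence test for a stored value.}
\end{itemize}
The semantics of $\mathcal S$ is the gainy closure of these steps. Errors may thus insert messages and increase payloads at any time, but they never alter tags. The \emph{termination} problem asks whether every run from $\mathit{init}$ with empty channels is finite.

\section{Termination is Hard at Every Level}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
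For every $j\ge2$, termination is $\F_{\Omega_j}$-hard for ICMPs with $o(A)<\Omega_j$. For arbitrary ICMPs it is $\F_{\varepsilon_0}$-hard.
\end{theorem}

The usual way to obtain a huge budget is to compute it. Here that is of no use, because errors could prolong the computation forever. We instead let the errors supply a list, the \emph{yardstick}, which the machine merely keeps inspecting. A very long yardstick can pass every inspection, but one that keeps growing cannot.

\begin{proof}
We begin with a coding of ordinals, along the lines of~\cite{dJP77,CS08}.

\begin{lemma}
\label{lem:code}
Given $j\ge1$ and $d$, one can construct in elementary time a type $B$ with $o(B)<\Omega_j$, a number $K_0$, and an elementary-time map $\code$ from the ordinals below $\Omega_j(d)$ to $B$, such that $|\code(\xi)|\le K_0(\|\xi\|+1)$, and $\code(\xi)\le\code(\xi')$ implies $\xi\le\xi'$.
\end{lemma}

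\begin{proof}
For $j=1$ take $B=\{0,\dots,d\}$. For $j=2$ take the vectors of coefficients, in $\N^{d+1}$. We now pass from $j$ to $j+2$, that is, from ordinals below $\gamma$ to ordinals below $\omega^{\omega^\gamma}$. Put $B'=(\{0,1\}\times B)^*$, so that $o(B')<\Omega_{j+2}$. Write $u=(0,\code(0))$ and $s_\beta=(1,\code(\beta))$.

For finite $\xi$ let $\code'(\xi)=u^\xi$. Otherwise let $\beta$ be largest with $\theta=\omega^{\omega^\beta}\le\xi$. Write $\xi=\theta^r\xi_r+\dots+\theta\xi_1+\xi_0$, where $r\ge1$ is finite, $\xi_r\ne0$ and all $\xi_i<\theta$. Let
\[
\code'(\xi)=\code'(\xi_r)\,s_\beta\,\code'(\xi_{r-1})\,s_\beta\cdots s_\beta\,\code'(\xi_0).
\]
The codes of the digits $\xi_i$ use only $u$ and letters $s_\eta$ with $\eta<\beta$. The size bound follows by induction from $\|\xi\|\ge\sum_i\|\xi_i\|+r(\|\beta\|+1)$.

Suppose that $\code'(\xi)\le\code'(\xi')$. If $\xi$ is finite, then $\xi'$ is infinite or, by counting letters, at least $\xi$. Otherwise $\xi'$ is infinite too, with parameters $\beta'$, $r'$ and $\xi'_i$, and $\beta\le\beta'$. If $\beta<\beta'$ then $\xi<\theta^\omega\le\xi'$. If $\beta=\beta'$, the letters $s_\beta$ are mapped to letters $s_\beta$, so $r\le r'$. If $r<r'$ then $\xi<\xi'$. If $r=r'$, each $\code'(\xi_i)$ embeds in $\code'(\xi'_i)$, and we conclude by induction.
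\end{proof}

Let $\mathcal M$ be a two-counter machine of size $n\ge1$ as in (F3). Put $\alpha=\Omega_j(n)$, so that $\mathcal M$ halts within $F_\alpha(n)$ steps or never. Apply Lemma~\ref{lem:code} to $(j,n+1)$. For the second claim of the theorem, put $\alpha=\Omega_{n+1}$ and apply it to $(n+2,1)$ instead. In both cases all ordinals up to $\alpha+2$ have codes.

Let $A=B\times\N\times\N$; in the first case $o(A)<\Omega_j$, since $j\ge2$. Let $K=K_0+5$. For $\beta\le\alpha+2$ and $k\in\N$, define the payload $a(\beta,k)=(\code(\beta),k,t)$, where the padding $t$ is chosen so that a message with this payload has size exactly $K(\|\beta\|+k+1)$. Observe that
\begin{equation}
\label{eq:lex}
(\beta',k')<_{\mathrm{lex}}(\beta,k)\quad\text{implies}\quad a(\beta',k')\not\ge a(\beta,k).
\end{equation}

A tag is a single letter that records a \emph{kind}, one of $\op$, $\md$ and $\cl$, and a \emph{flag}, $0$ or $1$. We write $\op_a$ for a message of kind $\op$ with payload $a$ and either flag, and similarly for the other kinds. Let $a_0=a(\alpha+2,n)$. A list is \emph{framed} if it has the form $\cl_{a_0}\,\op_{a_0}\,w\,\cl_{a_0}$, where no payload in $w$ is $\ge a_0$. This is a regular condition.

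The yardstick is kept on a channel $\ch y$ and is inspected by the loop-free procedure of Figure~\ref{fig:round}. To \emph{cut} a channel into several others is to move successive prefixes to them, and then to test it for emptiness. To \emph{paste} is to move them back in the same order, testing each for emptiness after its move. In a round that cuts $\ch y$, the single message found in $\ch p$ is said to be \emph{chosen}.

\begin{figure}[ht]
\begin{tabbing}
\quad\=\qquad\=\qquad\=\qquad\=\kill
\textbf{Procedure} \textsc{Round}\\
\>test that $\ch y$ is framed\\
\>\textbf{either} test that all flags in $\ch y$ are $0$, and set them to $1$\\
\>\textbf{or}\>cut $\ch y$ into $\ch P,\ch p,\ch E,\ch z,\ch S$, and guess a kind $\kappa$\\
\>\>\textbf{if} $\kappa\ne\cl$ \textbf{then}\\
\>\>\>test $\ch p\notin\ch E$; \ test $\ch p\sqsubseteq\ch z$\\
\>\>\>\textbf{either} test that $\ch E$ is empty\\
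\>\>\>\textbf{or}\>cut $\ch E$ into $\ch l,\ch u,\ch m,\ch v,\ch r$\\
\>\>\>\>test $\ch l\notin\ch u$; \ test $\ch l\notin\ch v$; \ test $\ch l\sqsubseteq\ch m$; \ test $\ch m\sqsubseteq\ch r$\\
\>\>\>\>test $|\ch l|\le|\ch P|$; \ test $|\ch m|\le|\ch P|$; \ test $|\ch r|\le|\ch P|$\\
\>\>\>\>test that $\ch l,\ch m,\ch r$ hold one message each, of kinds $\op$, $\md$, $\cl$\\
\>\>\>\>paste $\ch l,\ch u,\ch m,\ch v,\ch r$ into $\ch E$\\
\>\>\>test that $\ch z$ holds one message\\
\>\>test that $\ch p$ holds one message, of kind $\kappa$ and flag $1$, and set its flag to $0$\\
\>\>test that all flags in $\ch P$ are $0$, and set them to $1$\\
\>\>paste $\ch P,\ch p,\ch E,\ch z,\ch S$ into $\ch y$
\end{tabbing}
\caption{One inspection of the yardstick. A failed test blocks the machine, and each test-and-set is a single instruction of form (1). The flags act as a binary counter, with least significant bit at the head, which determines the chosen message.}
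\label{fig:round}
\end{figure}

\begin{lemma}
\label{lem:bounded}
Suppose that a run completes infinitely many rounds, and that no other instruction modifies the channels of Figure~\ref{fig:round}. Then the size of $\ch y$ is bounded along the run.
\end{lemma}

\begin{proof}
Fix an embedding that witnesses each error, so that messages keep their identity over time. During a round, the yardstick is the concatenation of its pieces; a message inserted in an idle channel joins it when that channel is next used. A message of the yardstick stays there forever. It keeps its kind and its position relative to the others, and its payload can only increase. Call it \emph{stable} if its payload is eventually constant.

A \emph{gap} is a pair $(p,q)$ of stable messages, with $p$ before $q$ and with final payloads $a\le a'$, such that:
\begin{itemize}
\item the kind of $p$ is $\op$ or $\md$;
\item no message between $p$ and $q$ ever has a payload $\ge a$;
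\item only finitely many messages ever precede $p$, and they are all stable.
\end{itemize}
Every frame test finds exactly three messages with payload $\ge a_0$. They are therefore always the same three, and the second and third form a gap. No other message ever lies outside this gap. So it suffices to prove the following claim: \emph{only finitely many messages ever lie inside a gap, and they are all stable.}

Let $D$ be the downward closure of the set of payloads that ever occur inside the gap $(p,q)$. We argue by induction on $D$, which is legitimate because $A$ has no infinite descending chain of downward-closed sets. If $D$ is empty there is nothing to prove.

We first check that $p$ is chosen infinitely often. Eventually $p$ is the $k$th message, for a fixed $k$. Read the first $k$ flags as a binary number. Each round decrements this number modulo $2^k$, and $p$ is chosen whenever it equals $2^{k-1}$.

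Consider a sufficiently late round in which $p$ is chosen. During the comparisons, $\ch p$ holds only $p$, with payload $a$, and $\ch P$ has a fixed size $s$. The message in $\ch z$ has payload $\ge a$, so it does not lie between $p$ and $q$. It does not lie beyond $q$ either, for then $q$ would be in $\ch E$ and the test $\ch p\notin\ch E$ would fail. Hence it is $q$, and $\ch E$ holds the inside of the gap. This is nonempty, so $\ch E$ is cut.

Let $b$ be the payload in $\ch l$ at the time of the test $\ch l\notin\ch v$. It is at least the payload used in the test $\ch l\notin\ch u$. So, at the start of the round, none of the messages that go to $\ch u$ or $\ch v$ had a payload $\ge b$, and at most three messages inside the gap did. The subsequent size test gives $|b|\le s$. Restrict attention to infinitely many rounds with the same $b$. As payloads never decrease, at most three messages inside the gap \emph{ever} have a payload $\ge b$.

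We may therefore restrict further to infinitely many rounds in which $\ch l$ holds the same message $l$. It is stable, with final payload $b$. In late rounds, the test $\ch l\sqsubseteq\ch m$ then forces a payload $\ge b$ in $\ch m$, so we may assume that $\ch m$ always holds the same message $m$. By the size test $m$ is stable, with a final payload $b'\ge b$. In the same way we may assume that $\ch r$ holds a fixed stable message $r$, with final payload $b''\ge b'$.

Any message inside the gap is present in almost all of these rounds. Hence none ever lies between $p$ and $l$, or between $r$ and $q$. Moreover, none between $l$ and $m$, or between $m$ and $r$, ever has a payload $\ge b$. It follows that $(l,m)$ is a gap, whose downward-closed set is contained in $D$ and omits $b\in D$. By induction the claim holds for $(l,m)$. This in turn makes $(m,r)$ a gap, to which the induction hypothesis applies for the same reason. The claim for $(p,q)$ follows.
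\end{proof}

\begin{lemma}
\label{lem:long}
There is a list $Y$ of at least $2F_\alpha(n)$ messages on which, whatever its flags, a round can be completed without errors. Such a round changes only flags.
\end{lemma}

\begin{proof}
We define lists $W(\beta,x)$ by induction on $\beta$. Let $W(\beta,x)=G_x$, where $G_{-1}$ is empty and, for $0\le k\le x$, the \emph{group} $G_k$ is
\[
G_k=\op_{a(\beta,k)}\;W_k\;\md_{a(\beta,k)}\;G_{k-1}\;\cl_{a(\beta,k)},\qquad
W_k=\begin{cases}
W(\beta',F_{\beta'}^{\,x-k}(x))&\text{if }\beta=\beta'+1,\\
W(\beta(x),x)&\text{if $\beta$ is a limit and }k=0,\\
\text{empty}&\text{otherwise.}
\end{cases}
\]
The list $W(\beta,x)$ has at least $F_\beta(x)$ messages. This is clear for $\beta=0$, and otherwise follows by induction from the length of $W_0$. Put
\[
Y=\cl_{a_0}\;\op_{a_0}\;W(\alpha+1,n)\;\cl_{a_0}.
\]
Its length exceeds $F_{\alpha+1}(n)\ge2F_\alpha(n)$, and it is framed by~\eqref{eq:lex}.

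If all flags are $0$, the round takes the first branch. Otherwise it chooses the first message with flag $1$. A message of kind $\op$ or $\md$ is followed by a group or by the empty list, and then by a message with the same payload as its own. Cut accordingly. By~\eqref{eq:lex}, all tests succeed, except possibly the size tests.

Call \emph{ruler} of a factor of $Y$ the total size of the messages before it, the last one excepted. We must show that the brackets of each group are no larger than its ruler. We prove, by induction on $\beta$, that this holds within any occurrence of $W(\beta,x)$ whose ruler is at least $K(\|\beta\|+x+1)$. The first message of $Y$ provides such a ruler for $W(\alpha+1,n)$.

The groups $G_k$ themselves meet the requirement, so consider the $W_k$. Let $\beta=\beta'+1$. The ruler of $W_x$ is large enough already. For $k<x$, the ruler of $W_k$ also includes $W_{k+1}$, which contributes at least $K\cdot F_{\beta'}^{\,x-k}(x)$. So the induction hypothesis applies. Now let $\beta$ be a limit. The ruler of $W_0$ also includes the opening brackets of $G_x,\dots,G_1$. It is thus at least $K((x+1)\|\beta\|+x+1)\ge K(\|\beta(x)\|+x+1)$, and the induction hypothesis applies again.
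\end{proof}

We can now describe the ICMP $\mathcal S$. It has four more channels, whose lengths represent the two counters of $\mathcal M$, a clock and a reservoir. A token is transferred between them by reading a message from one and writing a message of least size to the other. Increments take a token from the reservoir, decrements return one, and zero tests are emptiness tests. Every simulated step also transfers a token from the reservoir to the clock. When $\mathcal M$ halts, $\mathcal S$ moves the counters and the clock into the reservoir, tests them for emptiness, and restarts $\mathcal M$. Before each simulated step, $\mathcal S$ executes a round and tests $|c|\le|\ch y|$ for each of the four channels $c$. This construction takes elementary time.

Suppose that $\mathcal M$ halts. Initial errors can put $Y$ on $\ch y$ and $2F_\alpha(n)$ tokens in the reservoir. By Lemma~\ref{lem:long}, $\mathcal S$ can then run forever without further errors.

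Conversely, take an infinite run of $\mathcal S$. Counted between transfers, the total number of tokens never decreases, and by Lemma~\ref{lem:bounded} it is bounded. So from some point on, no token is inserted. As the clock is bounded, there are infinitely many restarts. Between two consecutive late restarts, $\mathcal S$ faithfully simulates a halting computation of $\mathcal M$.

Thus $\mathcal S$ terminates iff $\mathcal M$ does not halt. The classes $\F_\alpha$ are closed under complement, so Theorem~\ref{thm:lower} follows.
\end{proof}

\section{Termination is Governed by Dimension}
\label{sec:upper}

We come to the main theorem.

\begin{theorem}
\label{thm:upper}
For every strictly increasing $g$ there is a strictly increasing $h$, obtained by composing $g$ with elementary functions, with the following property. Take any $(g,n)$-controlled gainy system over any type $\tau$, and any $\alpha>\dim\tau$ with $N\alpha\le n$. If a configuration has a run of $h^\alpha(h(n))$ steps, then it has an infinite run.
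\end{theorem}

For $\alpha=\dim\tau+1$, the bound is $h^{\dim\tau}(h(h(n)))$.

\begin{proof}
The first ingredient is a pumping lemma that holds in any transition system. Suppose we are given a family of \emph{cells}. Each cell $I$ has a set $L(I)$ of configurations, a \emph{size} $|I|\ge1$, and an ordinal \emph{weight} $w(I)<\varepsilon_0$.

\begin{lemma}
\label{lem:pump}
Let $e$ be strictly increasing and let $N\alpha\le n$. Assume the following.
\begin{itemize}
\item[(C1)] For all $s$, at most $e(s)$ cells have size $\le s$. Every cell satisfies $Nw(I)\le e(|I|)$.
\item[(C2)] Every configuration lies in a cell of size at most $e(n)$ and of weight below $\alpha$.
\item[(C3)] If $\ell\ge1$, $x\in L(I)\cap\Pre^\ell(L(I))$ and $L(I)\not\subseteq\Pre^\ell(L(I))$, then $x$ lies in a cell $J$ with $w(J)<w(I)$ and $|J|\le e(|I|+\ell)$.
\end{itemize}
Put $\lambda(s)=2^{s+1}e(s)$ and $h(s)=e(e(s+\lambda(s)))$. Then every configuration with a run of $T=h^\alpha(h(n))$ steps has an infinite run.
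\end{lemma}

\begin{proof}
Say that $x$ is \emph{generic} in $I$ if $x\in L(I)$ and, for all $1\le\ell\le\lambda(|I|)$,
\[
x\in\Pre^\ell(L(I))\quad\text{implies}\quad L(I)\subseteq\Pre^\ell(L(I)).
\]
Given $x$, start from the cell $I_0$ provided by (C2), and apply (C3) for as long as $x$ is not generic. Weights decrease, so we obtain cells $I_0,\dots,I_m$ with $x$ generic in $I_m$. Call $I_m$ the \emph{colour} of $x$.

Let $n_1=h(n)$. We have $e(|I_0|)\le n_1$ and $e(|I_{i+1}|)\le h(|I_i|)\le h(e(|I_i|))$. Hence $Nw(I_i)\le e(|I_i|)\le h^i(n_1)$ for all $i$. By (F1), $h^{m+1}(n_1)\le T$. Since $h(s)\ge2s$, this gives $e(|I_m|)\le T/2$. By (C1), at most $T/2$ cells occur as colours.

Now take a run $x_0\to\dots\to x_T$. Suppose that any two positions with the same colour $I$ are more than $\lambda(|I|)$ apart. Then $I$ occurs at most $1+T/\lambda(|I|)$ times. Summing over all colours,
\[
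T+1\;\le\;\frac T2+T\sum_{s\ge1}\frac{e(s)}{\lambda(s)}\;=\;T,
\]
which is absurd. So some $x_i$ and $x_{i+\ell}$ have the same colour $I$, with $1\le\ell\le\lambda(|I|)$. As $x_i$ is generic, $L(I)\subseteq\Pre^\ell(L(I))$. Every member of $L(I)$ can thus return to $L(I)$ in $\ell$ steps. Therefore $x_i$ has an infinite run, and so does $x_0$.
\end{proof}

It remains to find cells of weight at most $\dim\tau$. We define \emph{patterns} $I$, the sets $L(I)$ of elements that \emph{match} them, and their weights, by induction on the type.
\begin{itemize}
\item A pattern for a finite set is one of its elements. It is matched by that element alone and has weight $0$.
\item A pattern for a product is a pair $(I,J)$ of patterns. It is matched by $L(I)\times L(J)$ and has weight $w(I)\oplus w(J)$.
\item A pattern for $\sigma^*$ is a finite sequence of \emph{items}. It is matched by concatenating lists that match the successive items, and its weight is the natural sum of theirs. An item is either a pattern $J$ for $\sigma$, or an expression $\mathcal C^*$, where $\mathcal C$ is a finite set of patterns for $\sigma$. The item $J$ has weight $w(J)$ and is matched by the lists with a single entry, taken from $L(J)$. The item $\mathcal C^*$ is matched by the lists in which every entry matches some member of $\mathcal C$. Its weight is
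\[
w(\mathcal C^*)=\ex(\rho(\mathcal C)),\qquad\text{where}\quad \rho(\mathcal C)=\bigoplus_{J\in\mathcal C}\omega^{w(J)}.
\]
\end{itemize}
A pattern is a regular expression for the encodings of its matches. Its \emph{length} is the length of that expression.

Let $\Top(\Gamma)=\Gamma$, $\Top(\sigma\times\tau)=\Top(\sigma)\times\Top(\tau)$ and $\Top(\sigma^*)=\{\Top(\sigma)^*\}$. By induction, every element of $\tau$ matches a member of $\Top(\tau)$, every such member has weight $\dim\tau$, and $\rho(\Top(\tau))=o(\tau)$.

The second ingredient says that avoiding a single element lowers the weight.

\begin{lemma}
\label{lem:refine}
For every pattern $I$ and every $z\in L(I)$, there is a finite set $I/z$ of patterns of weight less than $w(I)$, such that each $x\in L(I)$ with $x\not\ge z$ matches one of them. Their total length is bounded by a fixed elementary function of $|z|$ and the length of $I$.
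\end{lemma}

\begin{proof}
We use induction on the type. For a finite set, take $I/z=\emptyset$. For a pair or a sequence of items, split $x$ and $z$ into components $x_i$ and $z_i$ as $I$ prescribes. If $x\not\ge z$, then $x_i\not\ge z_i$ for some $i$. As $\oplus$ is strictly monotone, it suffices to refine one component at a time, keeping the others. The induction hypothesis deals with every component except an item $\mathcal C^*$.

So let $z=b_1\cdots b_m$, where $b_i\in L(J_i)$ and $J_i\in\mathcal C$. If $m=0$ there is nothing to cover. Otherwise put
\[
\mathcal C_i=(\mathcal C\setminus\{J_i\})\cup J_i/b_i .
\]
An entry that matches a member of $\mathcal C$, and is not $\ge b_i$, matches a member of $\mathcal C_i$. Moreover $\rho(\mathcal C_i)<\rho(\mathcal C)$, because $\omega^{w(J_i)}$ has been replaced by finitely many smaller powers of $\omega$.

Let $x$ match $\mathcal C^*$, with $x\not\ge z$. The greedy attempt to embed $z$ in $x$ fails at some $b_k$. It factors $x$ as $u_1a_1u_2\cdots a_{k-1}u_k$, where the $a_i$ are single entries and no entry of $u_i$ is $\ge b_i$. Hence $x$ matches one of the patterns
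\[
\mathcal C_1^*\;H_1\;\mathcal C_2^*\cdots H_{k-1}\;\mathcal C_k^*\qquad(1\le k\le m,\quad H_1,\dots,H_{k-1}\in\mathcal C).
\]
We take these to form $\mathcal C^*/z$. The ordinal $\ex(\rho(\mathcal C))$ is a power of $\omega$, so it is enough to check that it exceeds the weight of each item. For $\mathcal C_i^*$, this holds because $\ex$ is strictly increasing. For $H_i$, it is clear if $w(H_i)=0$. Otherwise $\rho(\mathcal C)$ is infinite, and $\ex(\rho(\mathcal C))\ge\rho(\mathcal C)\ge\omega^{w(H_i)}>w(H_i)$.

Finally, let $t$ bound $|z|$ and the length of $I$. Every recursive call concerns a subpattern of $I$ and a part of $z$. There are at most $t$ levels of recursion, and each multiplies the total length by at most $t^{O(t)}$. The total length is therefore $t^{O(t^2)}$.
\end{proof}

We now apply Lemma~\ref{lem:pump}. The cells are the patterns for $\tau$, and the size of a cell is $n$ plus its length. Conditions (C1) and (C2) hold for any large enough elementary $e$, the latter thanks to $\Top(\tau)$.

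For (C3), let $D=\Pre^\ell(L(I))$. The set $L(I)$ has an automaton with $O(|I|)$ states, so $D$ has one with $s\le g(O(|I|)+\ell)$ states. Since $L(I)\setminus D$ is nonempty, the subset construction shows that it contains some $z$ of size $O(|I|\cdot2^{s})$. The system is gainy, so $D$ is downward closed. From $x\in D$ and $z\notin D$ we get $x\not\ge z$. By Lemma~\ref{lem:refine}, $x$ matches a pattern of smaller weight, whose length is elementary in $|I|$ and $|z|$. Thus (C3) holds for a function $e$ composed of $g$ and fixed elementary functions. This proves Theorem~\ref{thm:upper}.
\end{proof}

Let $X$ be the set of all configurations and $T$ the bound of Theorem~\ref{thm:upper}. Then $\Pre^T(X)$ is exactly the set of configurations with an infinite run. So the descending chain $X\supseteq\Pre(X)\supseteq\Pre^2(X)\supseteq\cdots$ stabilises within $T$ steps. All our algorithms simply compute this chain until it stabilises.

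\begin{theorem}
\label{thm:machines}
For every $j\ge1$, termination is in $\F_{\Omega_j}$ for ICMPs with $o(A)<\Omega_j$. For arbitrary ICMPs it is in $\F_{\varepsilon_0}$.
\end{theorem}

\begin{proof}
We show that an automaton for $\Pre(D)$ can be computed in elementary time from $\mathcal S$ and an automaton for $D$.

First, one can compute in elementary time a finite set of patterns whose matches have downward closure $\dc D$. As in~\cite{ACBJ04}, we do this by induction on the type, for the elements that lead from any given state of the automaton to any other. Finite sets are immediate. For products, range over the intermediate state. For $\sigma^*$, form a graph on the states, with an edge labelled $H$ for each pattern $H$ computed for $\sigma$. A path in this graph visits a sequence of distinct strongly connected components. Associate with it the pattern $\mathcal C_0^*H_1\mathcal C_1^*\cdots H_k\mathcal C_k^*$, where $\mathcal C_i$ collects the labels inside the $i$th component and the $H_i$ label the connecting edges. Passing to these patterns preserves the downward closure, since any sequence of edges of a component occurs as a subsequence of some path between any two of its states. Each level of the induction raises the total length to a power linear in the number of states, so the result has elementary size.

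Two further facts follow by induction on patterns. The set $L(I)$ is \emph{directed}: any two members have an upper bound in $L(I)$. And $L(I)$ is either infinite, or consists of one element of size linear in the length of $I$.

Now $\Pre(D)$ is the downward closure of the error-free predecessors of $\dc D$. By the above, we may assume that $\dc D=\{q\}\times\prod_cD_c$, where $D_c=\dc L(I_c)$. For instructions (1) and (2), the error-free predecessors are regular by standard constructions.

Each of (3)--(5) tests a relation $u\prec v$ between the contents of $c$ and $d$, and this relation is preserved when $u$ decreases or $v$ increases. As $D_d$ is directed, the downward closure of the predecessors is obtained by changing the control state and replacing $D_c$ with $D_c\cap V$, where
\[
V=\{u: u\prec v\text{ for some }v\in L(I_d)\}.
\]
For (3), $V$ contains all lists if $L(I_d)$ is infinite, and otherwise all lists up to a small size. For (4), $V$ is $D_d$ with the tags changed arbitrarily. For (5), suppose first that infinitely many payloads occur in $L(I_d)$. Then they have unbounded size, and $V$ contains all lists. Otherwise their number and sizes are linear in the length of $I_d$, and $V$ is the union, over these payloads $a$, of the sets of lists with no payload $\ge a$. In every case $V$ has an automaton of elementary size.

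By iteration, an automaton for $\Pre^\ell(D)$ can be computed in primitive recursive time. In particular $\mathcal S$ is $(g,n)$-controlled, for a fixed primitive recursive $g$ and some $n$ polynomial in $|\mathcal S|$. If $o(A)<\Omega_j$, the configurations have dimension
\[
\ex(o(A)\otimes|\Sigma|)\otimes|C|\;<\;\omega^{\Omega_j}.
\]
By Theorem~\ref{thm:upper}, the chain stabilises within $F_{h,\Omega_j}(h(n))$ steps, with $h$ primitive recursive and independent of $j$. For arbitrary $A$ we may take $j=h(n)+1$, which gives $F_{h,\varepsilon_0}(h(n))$. We conclude by (F2).
\end{proof}

Together, Theorems~\ref{thm:lower} and~\ref{thm:machines} determine the complexity.

\begin{corollary}
For every $j\ge2$, termination is $\F_{\Omega_j}$-complete for ICMPs with $o(A)<\Omega_j$. In particular it is $\F_{\omega^\omega}$-complete when payloads are tuples of natural numbers, and $\F_{\omega^{\omega^\omega}}$-complete when they are tuples of words. For arbitrary ICMPs it is $\F_{\varepsilon_0}$-complete.
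\end{corollary}

Theorem~\ref{thm:upper} is also informative in low dimension. Part (a) below recovers the upper bound from which~\cite{LOW16} obtain the complexity of Safety MTL.

\begin{corollary}
\label{cor:low}
Consider termination, from a given configuration, of the gainy closure of a relation $R$.
\begin{itemize}
\item[(a)] For rational $R$ on words over $p\ge2$ letters, the problem is in $\F_{p+1}$. It is in $\F_\omega$ when the alphabet is part of the input.
\item[(b)] For Presburger-definable $R$ on $Q\times\N^d$, the problem is in $\F_3$. It is elementary for each fixed $d$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The gainy closure is rational, so each application of $\Pre$ multiplies the number of states by a polynomial in the size of the input. Hence $g$ and $h$ are elementary. The dimension is $\omega^{p-1}<\omega^\omega$, so the chain stabilises within $F_{h,p-1}(h(h(n)))$ steps, and also within $F_{h,\omega}(h(n))$ steps. Now $h$ is bounded by an iterate of $F_2$. If $f\le F_k^{\,c}$, then $f^{x+1}(x)\le F_{k+1}(c(x+1))$, which is in turn bounded by an iterate of $F_{k+1}$. By induction $F_{h,p-1}(x)\le F_{p+1}(c'(x+1))$ for some constant $c'$, and (F2) applies.

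(b) A regular $D$ has a Presburger definition of elementary size. So does $\Pre^\ell(D)$, and so does the finite set of minimal elements of its complement. By quantifier elimination, these elements have elementary size and can be computed in elementary time. They determine an automaton of elementary size for the downward-closed set $\Pre^\ell(D)$. Hence $g$ and $h$ are elementary. The dimension is $d$, so the bound $h^{d+2}(n)$ is a tower of height $O(d)$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:pump} also explains why the machines of~\cite{BMOSW08}, which have only fifo reads and writes and emptiness and occurrence tests, are easier still. They admit cells of \emph{finite} weight. Let a cell $I$ consist of a control state and, for each channel $c$, a language $w_c\Gamma_c^*$, where $w_c\in\Sigma^*$ and $\Gamma_c\subseteq\Sigma$. Its weight is $\sum_c|\Gamma_c|$, and its size is $\sum_c|w_c|$ plus the size of the machine. Conditions (C1) and (C2) clearly hold with $e$ elementary.

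For (C3), let $x\in L(I)$ return to $L(I)$ in $\ell$ steps, and put $m=|I|+\ell$. Suppose that some letter of some $\Gamma_c$ does not occur in channel $c$ of $x$ beyond position $m$. Then extend $w_c$ to the first $m$ letters of that channel, or all of them if there are fewer, and remove the letter from $\Gamma_c$. This gives a lighter cell containing $x$.

In the remaining case we show that $L(I)\subseteq\Pre^\ell(L(I))$. Any member of $L(I)$ can grow into a configuration obtained from $x$ by appending some $v_c\in\Gamma_c^*$ to each channel. Replay the run of $x$ from there. Letters beyond position $m$ are never read, so the $v_c$ affect no read and no test. At the end, at least $|w_c|$ letters precede $v_c$, so the run again ends in $L(I)$. Hence (C3) holds, and we obtain a tower of height $O(|C||\Sigma|)$. The special-purpose argument of~\cite{BMOSW08} gives the better height $|C|+2$.
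\end{remark}

\section{Conclusion}

We have shown that, for controlled gainy systems over products and lists, termination depends on the \emph{exponent} of the maximal order type. The savings found in~\cite{BMOSW08} and~\cite{LOW16} come from one mechanism, which continues to operate at every level below $\varepsilon_0$. At each level $\F_{\Omega_j}$ the resulting bound is attained. No new algorithm is needed to achieve it: the plain greatest-fixed-point iteration converges that quickly, and it returns all configurations with an infinite run.

Some questions remain. Our lower bounds are tight at the level of the classes $\F_{\Omega_j}$; we have not shown that Theorem~\ref{thm:upper} is tight for each individual type, or that the level $p+1$ in Corollary~\ref{cor:low} is optimal. The lower bounds also rely on comparisons between channels. Over words, transducers alone are enough for hardness~\cite{LOW16}, and we do not know whether the same holds over nested lists. Finally, Lemma~\ref{lem:pump} makes no mention of lists, or even of an order, and it would be worthwhile to find suitable cells for other structures, such as multisets and graphs.

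\end{document}
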